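\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\renewenvironment{proof}{\vspace{1ex}\noindent{\bf Proof:}}{\hspace*{\fill}$\blacksquare$\vspace{1ex}}
\newenvironment{proofof}[1]{\vspace{1ex}\noindent{\bf Proof of #1:}}{\hspace*{\fill}$\blacksquare$\vspace{1ex}}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Pee}{\mathbb{P}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\eR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The chromatic number of KPKVB random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the model of complex networks due to Krioukov et al., $N$ random points of a hyperbolic disk are joined whenever their
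distance is at most the radius of the disk. Two constants $\alpha$ and $\nu$ govern the tail and the mean of the degree
distribution. For $\frac12<\alpha<1$ the vertices nearest to the center form a clique, called the core, of size about
$\sigma=\nu^\alpha N^{1-\alpha}$.

Baguley, Maus, Ruff and Skretas showed that the clique number, the chromatic number and the degeneracy all lie asymptotically
between $\sigma$ and $(4/3)^\alpha\sigma$. They left open whether the clique number exceeds the size of the core by a constant
factor, and whether the chromatic number is bounded away from the other two parameters.
Here we find the asymptotics of all three. The largest clique exceeds the core by only $\sigma^{1/3+o(1)}$ vertices.
The chromatic number is asymptotic to $c_\chi\sigma$, where $c_\chi$ is the value of a packing problem and
$1+\alpha^2/50\le c_\chi\le(\pi/3)^\alpha$. The degeneracy is larger by a further constant factor.
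We also give a linear time algorithm that colors the graph with at most $1+\eps$ times the optimal number of colors,
without access to the positions of the points.
\end{abstract}

\section{Introduction}

Many large networks that arise in applications are sparse, have heavy-tailed degrees and contain many triangles.
Krioukov, Papadopoulos, Kitsak, Vahdat and Bogu\~n\'a~\cite{Krioukov} observed that these features appear together in random
geometric graphs on the hyperbolic plane. Their model is known as the KPKVB model, or as the (threshold) hyperbolic random graph.

The construction is as follows. Fix $\alpha,\nu>0$, let $N$ be a large integer and put $R=2\log(N/\nu)$.
Take $N$ independent points of the hyperbolic plane whose polar coordinates $(r,\theta)\in[0,R]\times(-\pi,\pi]$ have density
\[
\frac1{2\pi}\cdot\frac{\alpha\sinh(\alpha r)}{\cosh(\alpha R)-1},
\]
and join two of them when their hyperbolic distance is at most $R$. The resulting graph is $G=G(N;\alpha,\nu)$.
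We say that an event holds \emph{a.a.s.} if its probability tends to one as $N\to\infty$.

Gugelmann et al.~\cite{GPP} proved that for $\alpha>\frac12$ the graph a.a.s.\ has $O(N)$ edges, and that its degrees obey a
power law with exponent $2\alpha+1$. For $\alpha<1$ there is a giant component~\cite{BFM,FM}.
We assume throughout that $\frac12<\alpha<1$. In this range M\"uller and Staps~\cite{MS} showed that all components a.a.s.\ have
diameter $O(\log N)$.

Our subject is the chromatic number $\chi(G)$, together with its two standard bounds
\[
\omega(G)\le\chi(G)\le\kappa(G)+1 .
\]
Here $\omega$ is the clique number and $\kappa$ is the degeneracy, that is, the largest minimum degree of a subgraph.
By the triangle inequality, the vertices with $r\le R/2$ form a clique. It is called the \emph{core}, and its size $Z$ is
concentrated around
\[
\sigma:=Ne^{-\alpha R/2}=\nu^\alpha N^{1-\alpha}.
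\]
Bl\"asius, Friedrich and Krohmer~\cite{BFK} showed that $\omega(G)$ has order $\sigma$.
Baguley, Maus, Ruff and Skretas~\cite{BMRS} proved that $\kappa(G)\le((4/3)^\alpha+o(1))\sigma$, so that greedy coloring
approximates $\chi(G)$ within a factor $(4/3)^\alpha+o(1)$. They also proved that $\kappa(G)/\omega(G)$ is bounded away from
one, and that the core need not be a largest clique. Distributed coloring of $G$ has since been studied by Maus and
Ruff~\cite{MR}, and by Lakis, Lengler and Pittet~\cite{LLP}, who use $\frac43\chi(G)$ colors.

The work~\cite{BMRS} left two basic questions open. What are the asymptotics of $\omega(G)/Z$? And is $\chi(G)$ bounded away from
the clique number, from the degeneracy, or from both? Here we show that the ratio tends to one, and that the answer to the second
question is ``from both''.

For $u,v\in\eR^2$ write $u\wedge v$ for the determinant of $u$ and $v$. A finite set $I$ of nonzero vectors is \emph{separated}
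if $|u\wedge v|\ge1$ for all distinct $u,v\in I$. A nonincreasing function $f:(0,\infty)\to[0,1]$ is \emph{admissible} if
$\sum_{v\in I}f(|v|^2)\le1$ for every separated set $I$. We define
\[
c_\chi:=\sup_{f\text{ admissible}}\int_0^\infty f(x)\,\alpha x^{\alpha-1}\dd x
\]
and
\[
c_\kappa:=\sup_{x>0}F(x),\qquad\text{where}\qquad
F(x):=\frac2\pi\int_0^{\pi/2}\min\Big(x,\frac1{x\sin^2\phi}\Big)^{\alpha}\dd\phi .
\]
Both constants depend on $\alpha$ only.

\begin{thm}\label{thm:main}
Let $\frac12<\alpha<1$ and $\nu>0$ be fixed. As $N\to\infty$,
\[
\frac{\omega(G)}\sigma\to1,\qquad \frac{\chi(G)}\sigma\to c_\chi,\qquad \frac{\kappa(G)}\sigma\to c_\kappa
\]
in probability. The limits satisfy
\[
1+\frac{\alpha^2}{50}\le c_\chi\le\Big(\frac\pi3\Big)^\alpha<\Big(\frac{11}{10}\Big)^\alpha\le c_\kappa<\infty .
\]
\end{thm}

For the clique number we also find the exponent of the second order term.

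\begin{thm}\label{thm:clique}
Let $\frac12<\alpha<1$ and $\nu>0$ be fixed. There is a constant $C$ such that a.a.s.
\[
\frac{\sigma^{1/3}}{2\log N}\le\omega(G)-Z\le C\sigma^{1/3}\log^2N .
\]
In particular, $(\omega(G)-\sigma)/\sqrt\sigma$ converges in distribution to a standard normal variable.
\end{thm}

Finally, the approximation factor $(4/3)^\alpha$ can be replaced by any constant larger than one.

\begin{thm}\label{thm:alg}
Let $\frac12<\alpha<1$ and $\nu,\eps>0$ be fixed. There is a deterministic algorithm that receives only the adjacency lists of $G$
and outputs a proper coloring, and that a.a.s.\ runs in time $O(N)$ and uses at most $(1+\eps)\chi(G)$ colors.
\end{thm}

We do not have a closed form for $c_\chi$. This and other remaining questions are discussed in Section~\ref{sec:discussion}.

\subsection{Organization of the paper}

Our approach resembles the method by which M\"uller and Staps~\cite{MS} bounded the diameter: pass to an idealized model, cut it into
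layers of boxes so that adjacency can be read off from the boxes, and prove deterministic bounds in terms of the box graph.
In their dissection the region around the core consists of a bounded number of boxes, and can be set aside.
For coloring this is the only region that matters. We use finer boxes there, and record how many points each one
contains, where~\cite{MS} records only whether it is empty. These boxes are well populated, so the percolation estimates
of~\cite{MS} are not needed. Coloring a box graph by linear programming, and interpreting the dual as a packing problem, follows
the work of McDiarmid~\cite{McD} and McDiarmid and M\"uller~\cite{MM} on Euclidean random geometric graphs.

Section~\ref{sec:ideal} describes the idealized model, in which vertices are vectors in the plane and edges correspond to
determinants of absolute value at most one. Section~\ref{sec:det} contains the dissection and the deterministic bounds.
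The external inputs are Siegel's mean value theorem for colorings and the Blaschke--Santal\'o inequality for cliques.
In Section~\ref{sec:prob} we check that these bounds apply to $G$ and prove the three theorems.

\section{The idealized model}\label{sec:ideal}

We identify the vertex with polar coordinates $(r,\theta)$ with the vector
\[
v=\pm\, e^{(r-R/2)/2}\big(\cos(\theta/2),\sin(\theta/2)\big)\in\eR^2,
\]
where the signs are chosen by independent fair coins. The direction of $v$ is uniform and independent of its length.
If $u$ and $v$ correspond to $(r,\theta)$ and $(r',\theta')$, then
\begin{equation}\label{eq:wedge}
(u\wedge v)^2=e^{r+r'-R}\sin^2\frac{\theta-\theta'}2 .
\end{equation}
These coordinates are suggested by the classical description of horocycles by vectors (see~\cite{Penner}), under which the
primitive vectors of $\mathbb Z^2$ correspond to the Ford circles.

Let $\Ecal_x:=\{v\in\eR^2:|v|^2\le x\}$, so that the core consists of the vertices in $\Ecal_1$.
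Let $\mu$ be the rotation invariant measure on $\eR^2$ with $\mu(\Ecal_x)=x^\alpha$. It is absolutely continuous, and
$\mu(sA)=s^{2\alpha}\mu(A)$ for $s>0$. We write $\av{g}$ for the average of a function $g$ of the angle $\phi\in[0,2\pi)$.
If $A$ is star-shaped about the origin with radial function $\rho(\phi)$, then
\begin{equation}\label{eq:radial}
\mu(A)=\av{\rho^{2\alpha}},\qquad \area(A)=\pi\av{\rho^2}.
\end{equation}

The next two lemmas say that, near the core, $G$ resembles a sample with intensity $\sigma\mu$ and connection rule
$|u\wedge v|\le1$.

\begin{lem}\label{lem:law}
For a vertex $v$ and all $0<x\le e^{R/2}$ we have
\[
\sigma x^\alpha-2Ne^{-\alpha R}\le N\,\Pee(v\in\Ecal_x)\le\sigma x^\alpha .
\]
The error term satisfies $Ne^{-\alpha R}=O(N^{1-2\alpha})=o(1)$.
\end{lem}

\begin{proof}
Put $r=R/2+\log x$, so that $\sigma x^\alpha=Ne^{\alpha(r-R)}$. If $r<0$ then the probability is zero and the bounds hold.
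Otherwise the probability equals $e^{\alpha(r-R)}$ times $(1-e^{-\alpha r})^2/(1-e^{-\alpha R})^2$, and this second factor lies
between $1-2e^{-\alpha r}$ and $1$.
\end{proof}

\begin{lem}\label{lem:edges}
The following hold for distinct vertices $u,v$ of $G$.
\begin{enumerate}[(i)]
\item If $u$ and $v$ are adjacent, then $|u\wedge v|\le2$.
\item For every $K\ge2$ there is a constant $C$ such that, for large $N$, vertices $u,v\in\Ecal_K$ are adjacent if
$|u\wedge v|\le1-C/N$ and nonadjacent if $|u\wedge v|>1+C/N$.
\end{enumerate}
\end{lem}

\begin{proof}
By the hyperbolic law of cosines, the distance $d$ between the two points satisfies
$\cosh d=\cosh(r-r')+2\sinh r\sinh r'\sin^2\frac{\theta-\theta'}2$. Multiplying by $2e^{-R}$ and using~\eqref{eq:wedge},
we see that they are adjacent if and only if
\begin{equation}\label{eq:rule}
(1-e^{-2r})(1-e^{-2r'})(u\wedge v)^2\le1+e^{-2R}-2e^{-R}\cosh(r-r').
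\end{equation}
The right side is at most $1$, which gives (i) when $r,r'\ge1$. If $\min(r,r')<1$, then $(u\wedge v)^2\le e$
by~\eqref{eq:wedge}.

In (ii) we have $0\le r,r'\le R/2+\log K$. Each of $e^{-R}\cosh(r-r')$, $e^{-2r}(u\wedge v)^2$ and $e^{-2r'}(u\wedge v)^2$ is
then at most $Ke^{-R/2}=K\nu/N$. So~\eqref{eq:rule} takes the form $(u\wedge v)^2\le1+O(1/N)$.
\end{proof}

\section{Deterministic bounds}\label{sec:det}

Fix $K\ge2$. A \emph{box} is a subset of $\Ecal_K$ of the form $\{s(\cos\phi,\sin\phi):s\in I,\ \phi\in I'\}$, where
$I\subseteq[0,\sqrt K]$ and $I'\subseteq[0,2\pi)$ are intervals.
Suppose that for each $N$ we have a graph $\Gamma$ whose vertex set $V$ is a finite set of nonzero vectors in $\Ecal_K$.
We call this sequence of graphs \emph{balanced} if there is a constant $C$ such that, for all large $N$:
\begin{itemize}
\item[{\bf(B1)}] every box $B$ satisfies
$\big||V\cap B|-\sigma\mu(B)\big|\le C\big(\sqrt{\sigma\mu(B)\log N}+\log N\big)$;
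\item[{\bf(B2)}] distinct $u,v\in V$ are adjacent if $|u\wedge v|\le1-C/N$ and nonadjacent if $|u\wedge v|>1+C/N$.
\end{itemize}
Throughout this section $\Gamma$ is balanced, and implicit constants may depend on $\alpha,\nu,K$ and $C$.

\subsection{A discretization of the model}

For a positive integer $m$, consider the layers
\[
L_i=\{v:2^{-(i+1)/m}K<|v|^2\le2^{-i/m}K\}\qquad(0\le i<m^2).
\]
In the hyperbolic disk these are annuli of width $(\log2)/m$; the layers in~\cite{MS} have width $\log 2$.
We cut each layer into $m$ boxes of equal angle, and take the remaining disk $\Ecal_{2^{-m}K}$ as one more box.
This is the \emph{$m$-th dissection} of $\Ecal_K$. It does not depend on $N$, and the largest Euclidean diameter $\delta_m$ of
its boxes tends to zero as $m\to\infty$.

For $v\in\eR^2$ let $S(v)$ denote the strip $\{u\in\eR^2:|u\wedge v|\le1\}$.

\begin{lem}\label{lem:count}
The following hold uniformly over all convex sets $A\subseteq\Ecal_K$ and all $v\in V$:
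\begin{enumerate}[(i)]
\item $|V\cap A|=\sigma\mu(A)+o(\sigma)$;
\item the neighborhood of $v$ in $\Gamma$ differs from $V\cap S(v)$ in $o(\sigma)$ vertices.
\end{enumerate}
\end{lem}

\begin{proof}
A box of the $m$-th dissection that meets both $A$ and its complement lies within distance $\delta_m$ of the boundary of $A$.
Since $A$ has perimeter at most $2\pi\sqrt K$, these boxes have total area $O(\delta_m)$. By absolute continuity, their total
$\mu$-measure tends to zero as $m\to\infty$, uniformly in $A$. For fixed $m$, each box $B$ contains $\sigma\mu(B)+o(\sigma)$
vertices by (B1). This proves (i).

Let $A_t=\{u\in\Ecal_K:|u\wedge v|\le t\}$. Apart from $v$ itself, the two sets in (ii) differ only within
$A_{1+C/N}\setminus A_{1-C/N}$. Since $A_{t'}\subseteq(t'/t)A_t$ for $t'>t>0$, this region has measure $O(1/N)$.
Now apply (i) to the two convex sets $A_{1\pm C/N}$.
\end{proof}

Let $\Fcal$ be a finite graph with weights $w_B\ge0$ on its vertices. Its weighted fractional chromatic number is
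\begin{align}
\chi^*(\Fcal,w)&:=\min\Big\{\sum_Jy_J:\ y\ge0,\ \sum_{J\ni B}y_J\ge w_B\text{ for all }B\Big\}\label{eq:primal}\\
&\phantom{:}=\max\Big\{\sum_Bz_Bw_B:\ z\ge0,\ \sum_{B\in J}z_B\le1\text{ for all }J\Big\},\label{eq:dual}
\end{align}
where $B$ ranges over the vertices and $J$ over the independent sets of $\Fcal$. The equality is linear programming duality.

\begin{lem}\label{lem:round}
Suppose a finite set is partitioned into parts indexed by the vertices of $\Fcal$, where part $B$ has at most $w_B$ elements.
Then the set can be colored with at most $\chi^*(\Fcal,w)+2^{|V(\Fcal)|}$ colors so that any two elements of the same color lie in
distinct, nonadjacent parts.
\end{lem}

\begin{proof}
Take an optimal $y$ in~\eqref{eq:primal}. For each $J$, create $\lceil y_J\rceil$ new colors and make them available to the parts
in $J$. Each part then has enough available colors to give all its elements different ones.
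\end{proof}

\subsection{Constructing colorings}

\begin{lem}\label{lem:upper}
Fix $0<\eps<1$. Then $V$ can be colored with at most $((1+2\eps)^\alpha c_\chi+o(1))\sigma$ colors so that
$|u\wedge v|>1+\eps$ for any two vertices $u,v$ of the same color. In particular, $\limsup\chi(\Gamma)/\sigma\le c_\chi$.
\end{lem}

\begin{proof}
Fix $m$ with $\delta_m\le\delta:=\eps/(4\sqrt K)$. We will use the following consequence of bilinearity:
\begin{equation}\label{eq:move}
\text{moving $u$ and $v$ within $\Ecal_K$, each by at most $\delta$, changes $|u\wedge v|$ by at most $\eps/2$.}
\end{equation}
Let $\Bcal$ be the graph on the boxes of the $m$-th dissection in which distinct boxes $B,B'$ are adjacent if there are points
$u\in B$, $v\in B'$ with $|u\wedge v|\le1+\eps$. By (B1) and Lemma~\ref{lem:round}, there is a coloring of the required kind with at
most $(\chi^*(\Bcal,\mu)+o(1))\sigma$ colors. It remains to show that $\chi^*(\Bcal,\mu)\le(1+2\eps)^\alpha c_\chi$.

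Take an optimal $z$ in~\eqref{eq:dual}. We view it as a function $\eR^2\to[0,1]$ that equals $z_B$ on $B$ and vanishes outside
$\Ecal_K$. By~\eqref{eq:move}, points $u,v\in\Ecal_K$ with $|u\wedge v|\ge1+2\eps$ lie in distinct, nonadjacent boxes.
Hence, for every separated set $I$, every rotation $T$ and all numbers $s_v\ge1$,
\begin{equation}\label{eq:z}
\sum_{v\in I}z\big(\sqrt{1+2\eps}\;s_vTv\big)\le1 .
\end{equation}
Put $z^*(v)=\max_{s\ge1}z(sv)$, and let $f(x)$ be the average of $z^*$ over the circle $|v|^2=(1+2\eps)x$. Then $f$ is
nonincreasing. Maximizing~\eqref{eq:z} over the $s_v$ and then averaging over $T$ shows that $f$ is admissible. Therefore
\[
\chi^*(\Bcal,\mu)=\int z\dd\mu\le\int z^*\dd\mu=(1+2\eps)^\alpha\int_0^\infty f(x)\,\alpha x^{\alpha-1}\dd x
\le(1+2\eps)^\alpha c_\chi .
\]
By (B2) the coloring is proper for large $N$. Letting $\eps\to0$ gives the last statement.
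\end{proof}

\begin{lem}\label{lem:lower}
For every admissible $f$ we have $\liminf\chi(\Gamma)/\sigma\ge\int_0^Kf(x)\,\alpha x^{\alpha-1}\dd x$.
\end{lem}

\begin{proof}
Fix $0<t<1$. If $N$ is large and $I$ is independent in $\Gamma$, then $t^{-1/2}I$ is separated by (B2).
Summing over the classes of an optimal coloring gives $\chi(\Gamma)\ge\sum_{v\in V}f(|v|^2/t)$.
The superlevel sets of $v\mapsto f(|v|^2/t)$ are disks. So by Lemma~\ref{lem:count}(i) the sum equals
\[
\sigma\int_0^Kf(x/t)\,\alpha x^{\alpha-1}\dd x+o(\sigma)\ge\sigma t^\alpha\int_0^Kf(x)\,\alpha x^{\alpha-1}\dd x+o(\sigma).
\]
Now let $t\to1$.
\end{proof}

To bound $c_\chi$ from above we use the planar case of Siegel's mean value theorem~\cite{Siegel}. It states that if $\Lambda$ is a
random lattice of covolume one in $\eR^2$, with the $\mathrm{SL}_2(\eR)$-invariant law, then for every measurable $g\ge0$
\begin{equation}\label{eq:siegel}
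\Ee\sum_{v\in\Lambda\text{ primitive}}g(v)=\frac6{\pi^2}\int_{\eR^2}g(v)\dd v .
\end{equation}

\begin{lem}\label{lem:cchi}
We have $1+\alpha^2/50\le c_\chi\le(\pi/3)^\alpha$.
\end{lem}

\begin{proof}
Let $f$ be admissible. If $u\ne\pm v$ are primitive vectors in a lattice of covolume one, then $u\wedge v$ is a nonzero integer.
So the sum of $f(|v|^2)$ over all primitive vectors is at most $2$. By~\eqref{eq:siegel} we get
$\frac6\pi\int_0^\infty f(x)\dd x\le2$. Hence there is a random variable $X\ge0$ with $f(x)=\Pee(X>x)$ for almost all $x$, and
$\Ee X\le\pi/3$. Jensen's inequality now gives
\[
\int_0^\infty f(x)\,\alpha x^{\alpha-1}\dd x=\Ee X^\alpha\le(\pi/3)^\alpha .
\]

For the lower bound, let $U$ be uniform on $[1,\sqrt2]$, and let $X$ equal $U$ or $1/U$ according to an independent fair coin.
Then $f(x):=\Pee(X>x)$ satisfies
\[
f(x)+f(1/x)=1\quad(x>0),\qquad f(x)=\frac{\max(\sqrt2-x,0)}{2\sqrt2-2}\quad(x\ge1).
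\]
We claim that $f$ is admissible. Let $\{v_1,\dots,v_k\}$ be separated, with the numbers $x_i=|v_i|^2$ in increasing order.
We may assume that $k\ge2$ and that $x_i<\sqrt2$ for all $i$. Among any four lines through the origin, two make an angle of at most
$\pi/4$, and the corresponding vectors would have $|v_i\wedge v_j|<1$. So $k\le3$. We also have $x_1x_2\ge1$, so that
$f(x_1)+f(x_2)\le f(x_1)+f(1/x_1)=1$. This settles the case $k=2$.

Let $k=3$. Rotate so that $v_1=(\sqrt{x_1},0)$, and write $v_i=(a_i,b_i)$. Then $b_2^2,b_3^2\ge1/x_1$, so
$b:=b_2^2+b_3^2\ge2/x_1>1$. By the Cauchy--Schwarz inequality, $(a_2^2+a_3^2)b\ge(v_2\wedge v_3)^2\ge1$. Consequently
\[
x_2+x_3\ge b+\frac1b\ge\frac2{x_1}+\frac{x_1}2 .
\]
If $x_1\ge1$, this gives $x_1+x_2+x_3\ge\frac32x_1+2/x_1\ge2\sqrt3>2+\sqrt2$, and hence $\sum_if(x_i)\le1$.
If $x_1<1$, then $1<1/x_1\le x_2\le x_3<\sqrt2$. Since $1/x_1+x_1/2\ge\sqrt2$, we have $x_2+x_3\ge1/x_1+\sqrt2$, and hence
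$f(x_2)+f(x_3)\le f(1/x_1)=1-f(x_1)$. This proves the claim.

It follows that $c_\chi\ge\Ee X^\alpha=\Ee\cosh(\alpha\log U)\ge1+\frac{\alpha^2}2\Ee\log^2U$. Finally,
\[
\Ee\log^2U=\frac{\sqrt2\big(\frac14\log^22-\log2+2\big)-2}{\sqrt2-1}=0.0435\ldots>\frac1{25}.
\]
\end{proof}

\subsection{Bounding the clique number}

For a convex body $A=-A$ in the plane, let $A^\circ=\{u:u\cdot v\le1\text{ for all }v\in A\}$ be its polar.
We use three standard facts (see~\cite{Groemer,Schneider}). The first is the Blaschke--Santal\'o inequality
$\area(A)\area(A^\circ)\le\pi^2$. The second is that the support function of $A^\circ$ is the reciprocal of the radial function
of $A$. The third is that a convex body with support function $p$ has area $\pi\av{p^2-(p')^2}$.
The area bound that opens the next proof is familiar from the study of symplectically self-polar bodies~\cite{BK}.

\begin{lem}\label{lem:santalo}
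Let $A=-A\subseteq\Ecal_K$ be a convex body with $|u\wedge v|\le1$ for all $u,v\in A$. Let $\rho$ be its radial function and put
$\Delta=1-\mu(A)$. Then $\Delta\ge0$. If moreover $\Delta\le\frac12$, then
\[
\max|\rho-1|+\int_0^{2\pi}|\rho'(\phi)|\dd\phi=O(\sqrt\Delta).
\]
\end{lem}

\begin{proof}
The hypothesis says that $A$, rotated by a right angle, is contained in $A^\circ$. So $\area(A)\le\area(A^\circ)$, and the
Blaschke--Santal\'o inequality gives $\av{\rho^2}=\area(A)/\pi\le1$.
By Taylor's theorem there is a constant $b>0$ with $y^\alpha\le1+\alpha(y-1)-b(y-1)^2$ for $0\le y\le K$.
Taking $y=\rho^2$ and using~\eqref{eq:radial}, we obtain
\begin{equation}\label{eq:stab}
\Delta\ge\alpha\big(1-\av{\rho^2}\big)+b\av{(\rho^2-1)^2},
\end{equation}
where both terms on the right are nonnegative.

Suppose $\Delta\le\frac12$. Then $\av{\rho^2}\ge\mu(A)^{1/\alpha}\ge\frac14$ by Jensen's inequality. The supporting lines at two
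opposite boundary points nearest to the origin enclose $A$ in a strip of width $2\min\rho$, so $\area(A)\le4\sqrt K\min\rho$.
Thus $\rho$ is bounded below by a positive constant. With $p=1/\rho$, the inequality $\area(A)\le\area(A^\circ)$ reads
$\av{\rho^2}\le\av{p^2-(p')^2}$. Together with~\eqref{eq:stab} this gives
\[
\av{(p')^2}\le\av{\rho^{-2}-\rho^2}=\av{\rho^{-2}(\rho^2-1)^2}+2\big(1-\av{\rho^2}\big)=O(\Delta).
\]
Since $|\rho'|\le K|p'|$, the Cauchy--Schwarz inequality yields $\int|\rho'|=O(\sqrt\Delta)$.
By~\eqref{eq:stab} we have $|\rho-1|=O(\sqrt\Delta)$ at some angle, and hence at all angles.
\end{proof}

The inequality $\Delta\ge0$ already determines $\omega(\Gamma)$ to first order. For the error term we approximate the boundary of a
clique by boxes of all dyadic widths.

\begin{lem}\label{lem:clique}
We have $(1-o(1))\sigma\le\omega(\Gamma)\le|V\cap\Ecal_1|+O(\sigma^{1/3}\log^2N)$.
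\end{lem}

\begin{proof}
The vertices in $\Ecal_{1-C/N}$ form a clique, which gives the lower bound.
Let $Q$ be a largest clique and let $A\subseteq\Ecal_K$ be the convex hull of $Q\cup-Q$.
By Lemma~\ref{lem:count}(i) we have $\mu(A)\ge1-o(1)$; in particular $A$ has nonempty interior.
By (B2) and bilinearity, $|u\wedge v|\le t:=1+C/N$ for all $u,v\in A$.
So both parts of Lemma~\ref{lem:santalo} apply to $t^{-1/2}A$.

Let $h$ be the radial function of $A$ raised to the power $2\alpha$, and put $\tau=\max|h-1|+\int|h'|$.
With $\Delta=1-\mu(t^{-1/2}A)$, the lemma gives $\tau=O(\sqrt\Delta+1/N)$. Hence, for some constant $c>0$,
\begin{equation}\label{eq:cost}
\av h=t^\alpha(1-\Delta)\le1-c\tau^2+O(1/N).
\end{equation}

Choose $\ell$ with $\sigma^{1/3}\le2^\ell<2\sigma^{1/3}$. For $0\le j\le\ell$, divide $[0,2\pi)$ into $2^j$ equal intervals, and let
$h_j$ be the step function whose value on each interval is the supremum of $h$ there. Then
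$h_0\ge h_1\ge\dots\ge h_\ell\ge h$ and $\av{h_j-h}\le2^{-j}\tau$. Put $h_{-1}=1$. For $-1\le j\le\ell$ let $A_j$ be the
star-shaped set with radial function $h_j^{1/(2\alpha)}$, and let
\[
e_j=|V\cap A_j|-\sigma\av{h_j}.
\]
Note that $A_{-1}=\Ecal_1$ and $Q\subseteq A_\ell$. For $j\ge0$, the sets $A_{j-1}$ and $A_j$ differ by at most $2^j$ disjoint
boxes, of total measure at most $2^{1-j}\tau$. So (B1) and the Cauchy--Schwarz inequality give
\[
|e_j-e_{j-1}|=O\big(\sqrt{\sigma\tau\log N}+2^j\log N\big).
\]
We sum over $j$, use~\eqref{eq:cost} and write $\tau=\sigma^{-1/3}s$. This yields
\begin{align*}
|Q|-|V\cap\Ecal_1|&\le\sigma\big(\av{h_\ell}-1\big)+e_\ell-e_{-1}\\
&\le-c\sigma\tau^2+O\big(\sigma^{2/3}\tau+\sqrt{\sigma\tau}\log^{3/2}N+\sigma^{1/3}\log N\big)\\
&=\sigma^{1/3}\Big(-cs^2+O\big(s+\sqrt s\log^{3/2}N+\log N\big)\Big).
\end{align*}
The last bracket is at most $O(\log^2N)$, uniformly in $s\ge0$.
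\end{proof}

\subsection{Bounding the degeneracy}

The \emph{inner degree} of a vertex $v$ is the number of its neighbors $u$ with $|u|\le|v|$.
The comparison of the degeneracy with inner degrees is due to Baguley et al.~\cite{BMRS}.

\begin{lem}\label{lem:deg}
For fixed $0<x\le K$, the subgraph of $\Gamma$ induced by $V\cap\Ecal_x$ has minimum degree at least $(F(x)-o(1))\sigma$.
Moreover, $\kappa(\Gamma)/\sigma\to\sup_{x\le K}F(x)$, and $F(\sqrt2)\ge(11/10)^\alpha$.
\end{lem}

\begin{proof}
If $|v|^2\le x$, then~\eqref{eq:radial} gives $\mu(\Ecal_x\cap S(v))\ge F(x)$, with equality when $|v|^2=x$.
By Lemma~\ref{lem:count} the first statement follows, and every $v\in V$ has inner degree $\sigma F(|v|^2)+o(\sigma)$, uniformly in
$v$. In any subgraph, a vertex of largest length has degree at most its inner degree. This gives the second statement.

For $x=\sqrt2$, the minimum in the definition of $F$ equals $\sqrt2$ for $\phi\le\pi/4$ and $1/(\sqrt2\sin^2\phi)$ for
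$\phi\ge\pi/4$. By Jensen's inequality,
\[
\frac{\log F(\sqrt2)}\alpha\ge\frac2\pi\int_0^{\pi/4}-2\log\cos\psi\dd\psi\ge\frac2\pi\int_0^{\pi/4}\psi^2\dd\psi
=\frac{\pi^2}{96}>\frac1{10}>\log\frac{11}{10}.
\]
\end{proof}

\section{Probabilistic bounds}\label{sec:prob}

We now return to $G$. It is convenient to define the graphs $G(N;\alpha,\nu)$ for all $N$ on one probability space, say
independently. Let $\Gamma_K$ be the subgraph of $G$ induced by the vertices in $\Ecal_K$.
We first show that Section~\ref{sec:det} applies to $\Gamma_K$, and then that the other vertices do not affect our three parameters.

\begin{lem}\label{lem:balanced}
For every $K\ge2$, the sequence $\Gamma_K$ is almost surely balanced, with a constant $C$ that depends only on $\alpha,\nu$ and $K$.
\end{lem}

\begin{proof}
Property (B2) is Lemma~\ref{lem:edges}(ii). By Lemma~\ref{lem:law}, the number of vertices in a box $B$ is binomial with mean
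$\sigma\mu(B)+o(1)$, uniformly in $B$. By the Chernoff bound, the inequality in (B1) fails for a given box with probability at most
$N^{-6}$, provided $C$ is large. We take a union bound over the $O(N^4)$ boxes for which the endpoints of $\phi/2\pi$ and of
$(|v|^2/K)^\alpha$ are multiples of $1/N$. Every box lies between two of these (the smaller one possibly empty) whose measures differ
by $O(1/N)$. So, after increasing $C$, property (B1) fails with probability $O(N^{-2})$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\begin{lem}\label{lem:outer}
For every $\eta>0$ there is a $K_0(\eta)\ge2$ such that almost surely, for all large $N$, every vertex outside $\Ecal_{K_0(\eta)}$
has inner degree less than $\eta\sigma$.
\end{lem}

\begin{proof}
Condition on the position of a vertex $v$, and let $x=|v|^2$. A uniform angle $\phi$ satisfies $\Pee(|\sin\phi|\le s)\le s$.
So by Lemma~\ref{lem:edges}(i), another vertex $u$ is adjacent to $v$ with probability at most $2/\sqrt{xy}$, given that $|u|^2=y$.
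The function $y\mapsto y^{-1/2}\mathbf 1_{\{y\le x\}}$ is nonincreasing. Hence, by Lemma~\ref{lem:law}, the inner degree of $v$ is
binomial with mean at most
\[
\sigma\int_0^x\frac2{\sqrt{xy}}\,\alpha y^{\alpha-1}\dd y=\frac{4\alpha}{2\alpha-1}\,\sigma x^{\alpha-1}.
\]
This is at most $\eta\sigma/2$ when $x>K_0(\eta)$, for a suitable $K_0(\eta)$. By the Chernoff bound, the statement fails for a
given $N$ with probability at most $Ne^{-\eta\sigma/6}$, which is summable.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:main}}
Almost surely, the conclusion of Lemma~\ref{lem:balanced} holds for all integers $K\ge2$, and that of Lemma~\ref{lem:outer} holds
for $\eta=\frac12$. Let $K\ge K_0(\frac12)$ be an integer and let $N$ be large.
By Lemma~\ref{lem:clique}, each of $\omega(\Gamma_K)$, $\chi(\Gamma_K)$ and $\kappa(\Gamma_K)$ exceeds $\sigma/2+1$.
A subgraph of $G$ with a vertex outside $\Ecal_K$ has minimum degree less than $\sigma/2$, as we see by considering its vertex of
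largest length. Also, an optimal coloring of $\Gamma_K$ extends greedily to $G$, in order of increasing length, without new colors.
Thus
\begin{equation}\label{eq:reduce}
\omega(G)=\omega(\Gamma_K),\qquad\chi(G)=\chi(\Gamma_K),\qquad\kappa(G)=\kappa(\Gamma_K).
\end{equation}
Lemma~\ref{lem:clique} and (B1) now give $\omega(G)/\sigma\to1$. Lemma~\ref{lem:upper} gives $\limsup\chi(G)/\sigma\le c_\chi$.
The matching lower bound follows from Lemma~\ref{lem:lower}, by letting $K\to\infty$ and taking the supremum over $f$.
By Lemma~\ref{lem:deg}, $\kappa(G)/\sigma$ converges to $\sup_{x\le K}F(x)\le K^\alpha$ for every large integer $K$.
This number therefore does not depend on $K$, and equals $c_\kappa$.
The inequalities for the limits are in Lemmas~\ref{lem:cchi} and~\ref{lem:deg}.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:clique}}
The upper bound follows from~\eqref{eq:reduce} and Lemma~\ref{lem:clique}.
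For the lower bound, put $\zeta=\sigma^{-2/3}/\log N$ and let $Y$ be the set of vertices in $\Ecal_{1+\zeta}\setminus\Ecal_1$.
By Lemma~\ref{lem:law}, $|Y|$ is binomial with mean $(\alpha+o(1))\sigma\zeta\to\infty$, so a.a.s.\ $|Y|=(\alpha+o(1))\sigma\zeta$.

Call $v\in Y$ \emph{bad} if it is nonadjacent to some other vertex $u\in\Ecal_{1+\zeta}$. For such a pair
Lemma~\ref{lem:edges}(ii) gives $|u\wedge v|\ge1-\zeta$. This forces $|u|^2=1+O(\zeta)$, and the angle between $u$ and $v$ must be
within $O(\sqrt\zeta)$ of $\pi/2$. Given $v$, the expected number of vertices $u$ in this region is
$O(\sigma\zeta^{3/2})+o(1)=o(1)$, again by Lemma~\ref{lem:law}. By Markov's inequality, a.a.s.\ only $o(\sigma\zeta)$ vertices are bad.
The other vertices of $Y$ form a clique together with the core. As $\alpha>\frac12$, this proves the lower bound.

Finally, $Z$ is binomial with mean $\sigma+o(1)$ and variance $(1+o(1))\sigma$. Since $\omega(G)-Z=o(\sqrt\sigma)$ a.a.s., the central
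limit theorem for $Z$ carries over to $\omega(G)$.
\end{proofof}

Our algorithm does not know the positions of the vertices. It replaces the boxes by groups of vertices with similar neighborhoods.

\begin{proofof}{Theorem~\ref{thm:alg}}
We assume $\eps<1$ and obtain the factor $1+4\eps$, which suffices. Choose $L\ge2$ with $(4/L)^\alpha\le\eps$, and put
\[
\eta=\tfrac12\min(F(L),1),\qquad K=\max(L,K_0(\eta)),\qquad\delta=\eps/(4\sqrt K).
\]
For $x>0$ let $D_x(u,v)=\mu\big(\Ecal_x\cap(S(u)\triangle S(v))\big)$. This is continuous in $(u,v)$ by dominated convergence.
If $|u|^2\ge2/L$, then the two boundary lines of $S(u)$ pass through the interior of $\Ecal_L$, so $D_L(u,v)=0$ only for $v=\pm u$.
By compactness there is a $\gamma>0$ such that, for all $u,v\in\Ecal_K$,
\begin{equation}\label{eq:locate}
|u|^2\ge2/L\ \text{ and }\ D_L(u,v)\le3\gamma\quad\Longrightarrow\quad\min(|u-v|,|u+v|)\le\delta .
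\end{equation}
The algorithm has four steps.

\medskip
\textit{Step 1.} Repeatedly delete a vertex whose current degree is less than $\eta\sigma$. Call the remaining graph $H$.

\textit{Step 2.} Let $\dist(u,v)$ be the number of vertices of $H$ that are adjacent to exactly one of $u$ and $v$.
As long as $H$ has an unassigned vertex, choose one as a \emph{center} $u$, and form a \emph{group} from all unassigned $v$ with
$\dist(u,v)\le\gamma\sigma$.

\textit{Step 3.} Let $\Fcal$ be the graph on the groups in which two groups are adjacent if an edge of $H$ runs between them.
Let $w$ be the vector of group sizes. Solve~\eqref{eq:primal} and color $H$ as in Lemma~\ref{lem:round}.

\textit{Step 4.} Put back the deleted vertices in reverse order, giving each the smallest available color.
\medskip

The output is always a proper coloring. To analyze the algorithm we assume the conclusions of Lemmas~\ref{lem:balanced}
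and~\ref{lem:outer} and take $N$ large. By Lemma~\ref{lem:deg}, no vertex in $\Ecal_L$ is deleted in Step~1. The vertex of $H$ of
largest length has inner degree at least $\eta\sigma$, so $H$ is a subgraph of $\Gamma_K$.
We apply Lemma~\ref{lem:count} to the intersections of $\Ecal_L$ and $\Ecal_K$ with $S(u)$, $S(v)$ and $S(u)\cap S(v)$.
This gives, uniformly over vertices $u,v$ of $H$,
\begin{equation}\label{eq:dist}
D_L(u,v)-o(1)\le\dist(u,v)/\sigma\le D_K(u,v)+o(1).
\end{equation}

Any two centers therefore have $D_K(u,v)\ge\gamma/2$. By uniform continuity their Euclidean distance is bounded below by a positive
constant, so there are $O(1)$ groups. Forming one group takes a single pass over the edges, as does computing $\Fcal$, and the linear
program has bounded size. Steps~1 and~4 take time linear in the size of $G$ (see~\cite{MB}). Since $G$ a.a.s.\ has $O(N)$ edges, the
running time is $O(N)$.

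It remains to count the colors. Two vertices of the same group have $\dist(u,v)\le2\gamma\sigma$, and hence $D_L(u,v)\le3\gamma$
by~\eqref{eq:dist}. Call a group \emph{deep} if it has a vertex with $|u|^2<2/L$. By~\eqref{eq:locate}, all vertices of a deep group
have length at most $\sqrt{2/L}+\delta\le2/\sqrt L$. So the deep groups contain at most $(\eps+o(1))\sigma$ vertices in total.
In every other group, any two vertices are within distance $\delta$ of each other up to sign.

Take the coloring of $\Gamma_K$ from Lemma~\ref{lem:upper}, restrict it to $H$, and give each vertex of a deep group a new color of
its own. Let $u$ and $v$ have the same color, so that $|u\wedge v|>1+\eps$. By~\eqref{eq:move}, we have $|u'\wedge v'|>1+\eps/2$ for
all $u'$ in the group of $u$ and all $v'$ in the group of $v$. These two groups are therefore distinct and, by (B2), nonadjacent in
$\Fcal$. So each color class defines an independent set of $\Fcal$, and together they form a feasible solution
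of~\eqref{eq:primal}. It follows that
\[
\chi^*(\Fcal,w)\le\big((1+2\eps)c_\chi+\eps+o(1)\big)\sigma\le\big(1+3\eps+o(1)\big)c_\chi\sigma .
\]
Step~3 uses at most $\chi^*(\Fcal,w)+O(1)$ colors, and Step~4 uses only the first $\lceil\eta\sigma\rceil$ colors.
By Theorem~\ref{thm:main}, the total is a.a.s.\ at most $(1+4\eps)\chi(G)$.
\end{proofof}

\section{Discussion and further work}\label{sec:discussion}

We have found the first order asymptotics of the clique number, the chromatic number and the degeneracy of the KPKVB random graph
for all $\frac12<\alpha<1$ and $\nu>0$. The three leading constants are distinct. The chromatic number exceeds the clique number
by less than five percent, since $\pi/3<1.05$.

The most immediate question is whether $c_\chi$ has a closed form. Our proofs show that it can be computed to any precision:
for $K\ge K_0(\frac12)$, the finite linear program in Lemma~\ref{lem:upper} has a value between $c_\chi$ and
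$(1+2\eps)^\alpha c_\chi$. We do not expect either bound in Lemma~\ref{lem:cchi} to be sharp.

Theorem~\ref{thm:clique} leaves the logarithmic factor in $\omega(G)-Z$ undetermined, and we have no corresponding result on the
fluctuations of $\chi(G)$. On the algorithmic side, Theorem~\ref{thm:alg} does not decide whether an exactly optimal coloring can
a.a.s.\ be found in polynomial time.

Finally, the list chromatic number lies between $\chi(G)$ and $\kappa(G)+1$. As these differ by a constant factor, it would be
interesting to know where in this range it falls.

\end{document}
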